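\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notat}[theorem]{Notation}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\dlog}{d\log}
\newcommand{\bb}{\mathbb}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title{Lifting higher zero-cycles in families of rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be smooth and projective of relative dimension $d$ over a henselian discrete valuation ring, with separably rationally connected special fiber $X_k$. L\"uders proved that $\CH^d(X,i)\to\CH^d(X_k,i)$ is surjective for $i\le 1$ and asked whether this holds for all $i$. We show that it fails, even rationally, for all $d>i\geq2$ and over every complete discrete valuation ring whose residue field is not algebraic over a finite field. For $i=2$ this condition on the residue field is optimal. We also extend Koll\'ar's specialisation theorem to zero-cycles with coefficients in Milnor K-theory.
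\end{abstract}
\tableofcontents

\section{Introduction}
This article concerns the problem of lifting algebraic cycles from the special fiber of a family of rationally connected varieties. Let $A$ be a henselian discrete valuation ring with quotient field $K$ and residue field $k$. Let $X$ be a smooth projective $A$-scheme of relative dimension $d$ whose special fiber is separably rationally connected, that is, contains a very free rational curve over $\bar k$. Koll\'ar \cite{Ko} proved that $\CH_0(X_K)\cong\CH_0(X_k)$ if $k$ is perfect. L\"uders showed that the restriction map
$$res^{d,i}:\CH^d(X,i)\to\CH^d(X_k,i)$$
is bijective for $i=0$ and surjective for $i=1$ \cite[Thms.~1.1 and 1.3]{Lu22}. He asked whether it is surjective for every $i$ \cite[Question~5.1]{Lu22}. Our main theorem says that his range $i\le1$ is the exact one.

\begin{theorem}[Thm.~\ref{main}]\label{A}
Let $A$ be a complete discrete valuation ring whose residue field $k$ is not algebraic over a finite field, and let $d>i\geq2$. There exist a smooth projective $A$-scheme $X$ of relative dimension $d$ with rational fibers and a class $\zeta\in\CH^d(X_k,i)$ such that:
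\begin{enumerate}
\item no nonzero multiple of $\zeta$ lies in the image of $res^{d,i}$, or in that of the specialisation map $\CH^d(X_K,i)\to\CH^d(X_k,i)$;
\item this remains true after base change to any discrete valuation ring dominating $A$.
\end{enumerate}
\end{theorem}

The theorem applies in equal and in mixed characteristic, for instance to $\bb Q[[t]]$, $\bb C[[t]]$, $\bb F_p(u)[[t]]$ and $W(\overline{\bb F_p(u)})$. For $(d,i)=(3,2)$ the scheme $X$ is the blow-up of $\bb P^3_A$ along a plane curve.

\begin{corollary}[Cor.~\ref{dichotomy}]
Let $A$ be a complete discrete valuation ring. The cokernel of $res^{d,2}$ is torsion for all smooth projective $X/A$ with separably rationally connected special fiber if and only if $k$ is algebraic over a finite field.
\end{corollary}

In the positive direction, Koll\'ar's theorem extends to zero-cycles with coefficients in Milnor K-theory. A subscript $0$ denotes the kernel of the push-forward to the base field.

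\begin{theorem}[Thm.~\ref{positive}]\label{B}
Let $A$ be complete and $k$ perfect. Let $X/A$ be smooth and projective of relative dimension $d$. Assume that $X_k$ is separably rationally connected and has a rational point. Then for all $j\geq0$
$$\CH^{d+j}(X_K,j)_0\cong\CH^{d+j}(X_k,j)_0\oplus\CH^{d+j-1}(X_k,j-1)_0.$$
\end{theorem}

The related statement \cite[Thm.~1.1(iii)]{Lu22} allows any residue field, but assumes Gersten's conjecture and the triviality of $\CH_0$ over all finite extensions of $k$. Theorem~\ref{B} needs neither assumption.

With finite coefficients prime to the residue characteristic, restriction theorems for higher zero-cycles are found in \cite{KEW,Lu16,Lu17}. Curves on rationally connected varieties have recently been shown to satisfy the integral Hodge and Tate conjectures \cite{HW,TX}. A class in $\CH^d(X_k,i)$ is represented by a cycle of dimension $i$, and Theorem~\ref{A} shows that the integral lifting property stops at curves.

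The proof adapts several known ideas. The class $\zeta$ comes from the coordinate symbol on a pencil of hypersurfaces, as in the work of Rodriguez Villegas \cite{RV} and Doran--Kerr \cite{DK}. The vanishing of regulators on general curves and hypersurfaces goes back to Collino \cite{Co}, Green--Griffiths \cite{GG} and Nori \cite{No}. It rests on the symmetriser lemma \cite{DG}. Asakura and Saito \cite{AS} used generic lifts of special hypersurfaces to construct infinite torsion in Chow groups. To treat all characteristics and possibly perfect residue fields, we turn the infinitesimal vanishing into a divisibility statement in Milnor K-theory and test it against an integer-valued invariant.

These results fall short of the deeper problems in \cite{Lu22}. We prove nothing about the two conjectures on bad reduction in \cite[Sec.~6]{Lu22}. For $k$ algebraic over a finite field we treat only $i=2$, and only up to torsion.

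The article is organised as follows. Section~\ref{s2} recalls the specialisation map and proves Theorem~\ref{B}. Section~\ref{s3} constructs a nontrivial class on a special hypersurface. Section~\ref{s4} shows that classes on the generic hypersurface are highly divisible modulo constants. Section~\ref{s5} combines the two, and Section~\ref{s6} treats algebraic extensions of finite fields. The appendix contains the form of the symmetriser lemma that we use.

\begin{notat}
We write $\CH^r(V,i)$ for Bloch's higher Chow groups \cite{Bl1}. A unit $f$ on $V$ defines a class $(f)\in\CH^1(V,1)$. For a field $E$ we identify $\CH^i(E,i)$ with $K^M_i(E)$ \cite{To}. If $V$ is integral and $\eta\in\CH^i(V,i)$, then $\eta_\gen$ denotes its image in the Milnor K-group of the function field.
\end{notat}

\section{Specialisation of higher zero-cycles}\label{s2}
\subsection{The specialisation map}
Let $A$ be a discrete valuation ring with local parameter $\pi$, and let $V$ be a smooth quasi-projective $A$-scheme. The localisation sequence \cite{Le} provides a boundary map $\partial:\CH^{r+1}(V_K,i+1)\to\CH^r(V_k,i)$. Set
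$$\spe:\CH^r(V_K,i)\to\CH^r(V_k,i),\qquad \spe(\eta)=\partial\big((-\pi)\cdot\eta\big).$$
The restriction map is the composition of $\spe$ with the pullback to the generic fiber \cite[Sec.~2]{Lu16}. The map $\spe$ commutes with proper push-forward and flat pullback. On Milnor K-groups of function fields, $\partial$ is the tame symbol up to sign.

If $O$ is a discrete valuation ring with parameter $\pi$, quotient field $E$ and residue field $\bar E$, then
\begin{equation}\label{milnor}
K^M_n(E)\to K^M_n(\bar E)\oplus K^M_{n-1}(\bar E),\qquad \beta\mapsto\big(\partial(\{-\pi\}\beta),\,\partial\beta\big),
\end{equation}
is surjective. Its kernel is generated by the symbols with an entry in $1+\pi O$. The kernel of $\partial$ is generated by symbols of units \cite[Sec.~7.1]{GS}.

\subsection{Zero-cycles with coefficients in Milnor K-theory}
For a $d$-dimensional variety $V$ let $C_r(V,j)=\bigoplus_{x\in V_{(r)}}K^M_{j+r}(x)$. Then $\CH^{d+j}(V,j)$ is the cokernel of $C_1(V,j)\to C_0(V,j)$ \cite[Prop.~2.3]{Lu22}.

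\begin{theorem}\label{positive}
Under the assumptions of Theorem~\ref{B}, the map
$$(\spe,\partial):\CH^{d+j}(X_K,j)_0\to\CH^{d+j}(X_k,j)_0\oplus\CH^{d+j-1}(X_k,j-1)_0$$
is an isomorphism.
\end{theorem}

\begin{proof}
Lift the rational point to a section $x_0$. The maps
$$\Psi_r=(\partial\circ\{-\pi\},\partial):C_r(X_K,j)\to C_r(X_k,j)\oplus C_r(X_k,j-1)$$
commute with the differentials, up to a sign in each component \cite{Ro}.

\textit{Step 1: $\Psi_0$ and $\Psi_1$ are surjective.} Each closed point $P$ of $X_k$ lifts to a closed point $\tilde P$ of $X_K$ whose field $K_P$ is the unramified extension of $K$ with residue field $k(P)$. So $\Psi_0$ is surjective by \eqref{milnor}.

Let $c$ be the generic point of a curve in $X_k$. Complete $\pi$ to a regular system of parameters of $\cO_{X,c}$ and divide by the other parameters. The result is a discrete valuation ring $O$ with parameter $\pi$ and residue field $k(c)$. Its quotient field $E$ is the function field of a curve in $X_K$. On $K^M_{j+1}(E)$, the map $\Psi_1$ is a sum of contributions from finitely many valuations. The contribution of $O$ is the surjection \eqref{milnor}. By weak approximation, we may multiply the first entry of any symbol by an element of $1+\pi O$ so that it becomes congruent to $1$ at all the other valuations. This preserves the contribution of $O$ and kills the others. Thus $\Psi_1$ is surjective.

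\textit{Step 2: cycles in $\ker\Psi_0$ are equivalent to cycles supported on $x_0$.} Let $Q$ be a closed point of $X_K$ with field $L$, specialising to $P$. Since $k$ is perfect, $K_P\subset L$. The $L$-points $Q$ and $\tilde P_L$ have the same reduction, so they are rationally equivalent on $X_L$ by Koll\'ar's theorem \cite{Ko}. Hence for $\beta\in K^M_j(L)$ the cycles $(Q,\beta)$ and $(\tilde P,N_{L/K_P}\beta)$ are equivalent. They also have the same image under $\Psi_0$, because tame symbols commute with norms.

It therefore suffices, by \eqref{milnor}, to treat $(\tilde P,\beta)$ with $\beta=\{a,b_2,\dots,b_j\}$ and $a$ a principal unit of $K_P$. The reductions of $\tilde P$ and $x_0$ become rationally equivalent over a finite extension of $k(P)$. By Koll\'ar's theorem, $\tilde P$ and $x_0$ are then rationally equivalent over a finite unramified extension $L$ of $K_P$. Principal units are norms from $L$, so $\beta=N_{L/K_P}\beta'$ for some $\beta'$. Hence $(\tilde P,\beta)$ is equivalent to $(x_0,N_{L/K}\beta')$.

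\textit{Step 3.} The section $x_0$ splits all push-forwards to the base compatibly, so surjectivity follows from that of $\Psi_0$. A class in the kernel is represented by an element of $\ker\Psi_0$, since $\Psi_1$ is surjective. By Step~2 it equals $(x_0,\alpha)$ for some $\alpha\in K^M_j(K)$. Its push-forward to $K$ is $\alpha$, so $\alpha=0$.
\end{proof}

\section{A symbol on a pencil of hypersurfaces}\label{s3}
Fix $i\geq2$ and a field $k$. Fix an integer $m\geq i+2$ which is invertible in $k$. For $u\in k$ consider
$$Y_u:\quad x_0^m+\dots+x_i^m=u\,x_0^{m-i}x_1\cdots x_i\qquad\text{in }\bb P^i_k.$$
The Fermat hypersurface $Y_0$ is smooth, hence so is $Y_u$ for all but finitely many $u$. Put $z_j=x_j/x_0$ and $y_j=-z_j^m$. For smooth $Y_u$ let
$$\theta=\{y_1,\dots,y_i\}\in K^M_i(k(Y_u)).$$

\subsection{Extending the symbol}
\begin{lemma}\label{arr}
If $U$ is the complement of finitely many hyperplanes in an affine space over $k$, then $\CH^n(U,n)\to K^M_n(k(U))$ is injective for all $n$.
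\end{lemma}

\begin{proof}
We argue by induction on the dimension and the number of hyperplanes. For affine space itself, the map is the injection $K^M_n(k)\to K^M_n(k(U))$. Otherwise write $U=U'\setminus U''$, where $U'$ has one hyperplane fewer and $U''$ is a hyperplane complement of smaller dimension. Suppose that $\eta_\gen=0$. The boundary of $\eta$ in $\CH^{n-1}(U'',n-1)$ vanishes at the generic point, so it is zero by induction. Thus $\eta$ comes from $U'$, and it is zero by induction.
\end{proof}

\begin{proposition}\label{exist}
If $Y_u$ is smooth, there is a class $\xi\in\CH^i(Y_u,i)$ with $\xi_\gen=\theta$.
\end{proposition}

\begin{proof}
Let $\cY\subset\bb P^i\times\bb A^1$ be the total space of the pencil, with coordinate $t$ on $\bb A^1$. Its intersection with $\{x_0\cdots x_i=0\}$ is $Z\times\bb A^1$, where $Z=Y_0\cap\{x_0\cdots x_i=0\}$. On the complement we have the class $\Theta=(y_1)\cdots(y_i)$. Let $\Theta_u$ be the same product on $Y_u\setminus Z$, and let $\delta_u\in\CH^{i-1}(Z,i-1)$ be its boundary. We must show that $\delta_u=0$.

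By homotopy invariance, the boundary of $\Theta$ along $Z\times\bb A^1$ is the pullback of a class $\delta$ on $Z$. Apply to $(t-u)\cdot\Theta$ the boundary maps along $\{t=u\}$ and along $Z\times\bb A^1$. One order gives $\pm\delta_u$ and the other gives $\pm\delta$. The two orders agree up to sign, so $\delta_u=\pm\delta=\pm\delta_0$.

On $Y_0$ we have $y_1+\dots+y_i=1$. Hence $\Theta_0$ is the flat pullback of $(y_1)\cdots(y_i)$ from the hyperplane complement $\{\sum y_j=1\}\subset\bb G_m^i$. In any field, a symbol whose entries sum to $1$ vanishes \cite[Lem.~1.3]{Mi}. Lemma~\ref{arr} now gives $\Theta_0=0$, and therefore $\delta_0=0$.
\end{proof}

\subsection{An integer-valued invariant}
\begin{lemma}\label{rho}
Assume that $Y_u$ is smooth and that $k$ has a discrete valuation $v$ with $v(u)<0$. Then there is a homomorphism $\rho:K^M_i(k(Y_u))\to\bb Z$ which kills $K^M_i(k)$ and satisfies $\rho(\theta)\neq0$.
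\end{lemma}

\begin{proof}
Choose positive real numbers $r_1,\dots,r_{i-1}$ such that $1,r_1,\dots,r_{i-1}$ are linearly independent over $\bb Q$ and $\sum r_j<-v(u)$. Extend $v$ to the monomial valuation $w$ on $E=k(z_1,\dots,z_{i-1})$ with $w(z_j)=r_j$. Its value group $\Gamma$ is free of rank $i$.

The field $k(Y_u)$ is obtained from $E$ by adjoining a root $z_i$ of the irreducible polynomial $z^m-bz+c$. Here $b=uz_1\cdots z_{i-1}$ and $c=1+\sum_{j<i}z_j^m$, so that $w(b)<0$ and $w(c-1)>0$. With $s=bz$ the equation becomes $b^{-m}s^m-s+c=0$. By Hensel's lemma it has a unit root in the completion of $E$. Thus $w$ extends to $k(Y_u)$ with the same value group, and $w(z_i)=-v(u)-\sum r_j$.

Define
$$\rho\{f_1,\dots,f_i\}=w(f_1)\wedge\dots\wedge w(f_i)\in{\textstyle\bigwedge^i}\Gamma\cong\bb Z.$$
This is well defined because $w(f)\wedge w(1-f)=0$. It kills $K^M_i(k)$ since $i\geq2$ and $v(k^\times)$ has rank one. Finally, $\rho(\theta)=\pm m^iv(u)$.
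\end{proof}

\section{The generic hypersurface}\label{s4}
Let $\bb F$ be a prime field and let $F$ be a finitely generated extension of $\bb F$. Let $i\geq2$, and let $m\geq i+2$ be invertible in $\bb F$. Let $G\in F[x_0,\dots,x_i]$ be a form of degree $m$ whose coefficients are algebraically independent over $\bb F$. They generate a subfield $F_0\subset F$. The hypersurface $Y=\{G=0\}\subset\bb P^i_F$ is smooth. The aim of this section is the following result.

\begin{theorem}\label{divisible}
For every $\eta\in\CH^i(Y,i)$ there is an integer $N\geq1$ such that
$$N\eta_\gen\in K^M_i(F)+n\,K^M_i(F(Y))$$
for infinitely many positive integers $n$.
\end{theorem}

\subsection{Absolute differential forms}
We write $\Omega_F$ and $\Omega_Y$ for differentials over $\bb F$.

\begin{lemma}\label{forms}
If $F$ is separable over $F_0$, then $H^0(Y,\Omega^i_Y)=\Omega^i_F$.
\end{lemma}

\begin{proof}
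The sheaf $\Omega^i_Y$ is filtered with graded pieces $\Omega^s_F\otimes\Omega^{i-s}_{Y/F}$ for $1\le s\le i$. We have $H^0(Y,\Omega^r_{Y/F})=0$ for $0<r<i-1$ \cite[Thm.~1.5]{De2}. It therefore suffices to show that the connecting map
\begin{equation}\label{higgs}
\Omega_F\otimes H^0(Y,\Omega^{i-1}_{Y/F})\to\Omega^2_F\otimes H^1(Y,\Omega^{i-2}_{Y/F})
\end{equation}
is injective. This map is the cup product with the Kodaira--Spencer class.

Let $S=F[x_0,\dots,x_i]$, let $J$ be the ideal generated by the partial derivatives of $G$, and put $c=m-i-1$. Then $\Omega^{i-1}_{Y/F}=\cO_Y(c)$ and $\Omega^{i-2}_{Y/F}=T_Y(c)$. The normal bundle sequence gives a map $\delta:S_{m+c}\to H^1(Y,T_Y(c))$.

We claim that $\ker\delta=J_{m+c}$. The kernel consists of the forms whose restriction to $Y$ is in the image of $H^0(T_{\bb P^i}|_Y(c))$, and $G\in J$. The Euler sequence gives an exact sequence
$$H^0(\cO_Y(c+1))^{i+1}\to H^0(T_{\bb P^i}|_Y(c))\to H^1(\cO_Y(c)).$$
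For $i\geq3$ the last group vanishes and the claim follows. For $i=2$ it is $H^1(Y,\Omega_{Y/F})\cong F$. The section $1$ of $T_Y(c)=\cO_Y$ maps to $\pm c_1(\cO_Y(1))=\pm m\neq0$ in this group, and to zero in the normal bundle. So the claim holds in this case too.

For a derivation $D$ of $F$, let $DG\in S_m$ be obtained by applying $D$ to the coefficients of $G$. The map $D\mapsto DG$ is onto $S_m$ because $F/F_0$ is separable. An element of the source of \eqref{higgs} is a linear map $\phi:\mathrm{Der}(F)\to S_c$. Its image, evaluated on $D\wedge D'$, is
$$\pm\,\delta\big(DG\cdot\phi(D')-D'G\cdot\phi(D)\big).$$
If this vanishes for all $D$ and $D'$, then $\phi=0$ by Lemma~\ref{sym}.
\end{proof}

Call $\beta\in K^M_i(F(Y))$ unramified if its tame symbols along all divisors of $Y$ vanish. The class $\eta_\gen$ is unramified. An unramified class is a sum of symbols of units at each point of codimension one. Its image under $\dlog$ is therefore a global section of the locally free sheaf $\Omega^i_Y$.

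\subsection{Positive characteristic}
We use two facts about a field $E$ of characteristic $p$. By the Bloch--Gabber--Kato theorem \cite[Thm.~2.1]{BK}, $\dlog$ identifies $K^M_i(E)/p$ with the closed $i$-forms fixed by the Cartier operator. By Izhboldin's theorem \cite{Iz}, $K^M_*(E)$ has no $p$-torsion.

\begin{proof}[Proof of Theorem~\ref{divisible} for $\bb F=\bb F_p$]
Suppose first that $F/F_0$ is separable, and let $\beta\in K^M_i(F(Y))$ be unramified. By Lemma~\ref{forms}, $\dlog\beta$ is a form $\omega\in\Omega^i_F$. The map $\Omega^*_F\to\Omega^*_{F(Y)}$ is injective and commutes with $d$ and with the Cartier operator. Hence $\omega=\dlog\alpha$ for some $\alpha\in K^M_i(F)$, and $\beta=\alpha+p\beta_1$ for some $\beta_1$. The tame symbols of $\beta_1$ are killed by $p$, so $\beta_1$ is again unramified. Iterating, we obtain $\beta\in K^M_i(F)+p^sK^M_i(F(Y))$ for all $s$.

In general, choose a transcendence basis of $F/F_0$ and let $F'$ be the separable closure in $F$ of the field that it generates over $F_0$. Then $F'/F_0$ is separable, and $F/F'$ is purely inseparable of some degree $p^r$. The norm $\beta\in K^M_i(F'(Y))$ of $\eta_\gen$ is unramified, and its restriction to $F(Y)$ is $p^r\eta_\gen$ \cite[Sec.~7.3]{GS}. The first case applied to $\beta$ proves the theorem with $N=p^r$.
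\end{proof}

\subsection{Characteristic zero}
\begin{proof}[Proof of Theorem~\ref{divisible} for $\bb F=\bb Q$]
We show that one may take $N=1$ and for $n$ any sufficiently large prime $\ell$.

By Lemma~\ref{forms}, $\dlog\eta_\gen$ is a closed form $\omega\in\Omega^i_F$. Choose a smooth integral $\bb Q$-scheme $U$ of finite type with function field $F$ such that $\omega$ is regular on $U$, the hypersurface extends to a smooth family $f:\cY\to U$ in $P=\bb P^i\times U$, and $\eta$ extends to $\CH^i(\cY,i)$. We use the Betti and \'etale cycle classes of $\eta$ \cite{Bl2}.

\textit{Step 1: the Betti class.} The class $b\in H^i(\cY(\bb C),\bb Z(i))$ of $\eta$ lies in the $i$-th step of the Hodge filtration. It is therefore represented by a unique $i$-form with logarithmic poles at infinity \cite[3.2.13--3.2.14]{De1}. On a dense open subset, $\eta$ is a sum of products of units, so there $b$ is represented by the logarithmic form $\dlog\eta_\gen$. By uniqueness on this open subset the two forms agree. Thus $b=f^*[\omega]$ with complex coefficients. In particular the image of $b$ in $H^{i+1}(P(\bb C),\cY(\bb C);\bb Z(i))$ is torsion, and it vanishes modulo almost all primes $\ell$.

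\textit{Step 2: relative cohomology in degrees $\le i$.} By the weak Lefschetz theorem, the pairs $(\bb P^i,\cY_t)$ have no cohomology in degrees $<i$. In degree $i$ their integral cohomology is a local system $\mathcal V$ on $U(\bb C)$, which is rationally the vanishing cohomology of $\cY_t$.

The monodromy of the universal family of hypersurfaces acts irreducibly on the vanishing cohomology, with infinite image since $m\geq i+2$ \cite{Be}. Hence a subgroup of finite index has no nonzero invariants. Each component of $U_{\bb C}$ dominates the space of forms of degree $m$, so its monodromy group is such a subgroup. It follows that $\mathcal V/\ell$ has no global sections for almost all $\ell$. For almost all $\ell$ we therefore have
$$H^r(P_{\bar{\bb Q}},\cY_{\bar{\bb Q}};\mu_\ell^{\otimes i})=0\qquad\text{for } r\le i.$$

\textit{Step 3.} By Step~2 and the Hochschild--Serre spectral sequence, the map
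$$H^{i+1}(P,\cY;\mu_\ell^{\otimes i})\to H^{i+1}(P_{\bar{\bb Q}},\cY_{\bar{\bb Q}};\mu_\ell^{\otimes i})$$
is injective for almost all $\ell$. By Step~1, the \'etale class of $\eta$ then comes from $H^i(P,\mu_\ell^{\otimes i})$. By the projective bundle formula, its restriction to $F(Y)$ comes from $H^i(F,\mu_\ell^{\otimes i})$. The norm residue isomorphism \cite{Vo} gives $\eta_\gen\in K^M_i(F)+\ell K^M_i(F(Y))$.
\end{proof}

\section{The rationally connected case}\label{s5}
Let $A$ be a discrete valuation ring with parameter $\pi$, whose residue field $k$ is not algebraic over a finite field. Let $i\geq2$, and let $m\geq i+2$ be invertible in $k$. Choose $u\in k$ such that $Y_u$ is smooth and
\begin{itemize}
\item $u\in\bb Q\setminus\bb Z$ if $k$ has characteristic $0$;
\item $u$ is transcendental over $\bb F_p$ if $k$ has characteristic $p$.
\end{itemize}
Then every finitely generated field containing $u$ has a discrete valuation with $v(u)<0$. Let $\xi\in\CH^i(Y_u,i)$ be as in Proposition~\ref{exist}.

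\begin{proposition}\label{nolift}
Let $Y\subset\bb P^i_A$ be defined by a lift of the equation of $Y_u$ whose coefficients are algebraically independent over the prime field of $K$. Then no nonzero multiple of $\xi$ lies in the image of $\spe:\CH^i(Y_K,i)\to\CH^i(Y_u,i)$.
\end{proposition}

\begin{proof}
Suppose that $\spe(\eta)=M\xi$ with $M\neq0$. The local ring $O$ of $Y$ at the generic point of $Y_u$ is a discrete valuation ring with parameter $\pi$. We can therefore write
\begin{equation}\label{e1}
\eta_\gen=\sum_s\{f_{s1},\dots,f_{si}\}+\sum_t\{\pi,g_{t2},\dots,g_{ti}\}
\end{equation}
with units $f_{sj}$ and $g_{tj}$ of $O$. Each of these units is a quotient of two forms of equal degree over $A$ which do not vanish identically on $Y_u$. Our assumption gives
\begin{equation}\label{e2}
\sum_s\{\bar f_{s1},\dots,\bar f_{si}\}=\pm M\theta\quad\text{in }K^M_i(k(Y_u)).
\end{equation}

We first pass to finitely generated fields. Let $R\subset A$ be a finitely generated subring containing $\pi$, the coefficients of the equation of $Y$, and the coefficients of all these forms. Put $F=\mathrm{Frac}(R)$, $\mathfrak p=R\cap\pi A$ and $\kappa=\mathrm{Frac}(R/\mathfrak p)$. After enlarging $R$, the class $\eta$ is defined over $F$, identity \eqref{e1} holds over $F$, and identity \eqref{e2} holds over $\kappa$.

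Choose a discrete valuation ring $A'$ with quotient field $F$ which dominates $R_{\mathfrak p}$ and has a finitely generated residue field $k'$. For example, take the local ring at a generic point of the exceptional divisor of the normalised blow-up of the closed point of $\mathrm{Spec}\,R_{\mathfrak p}$. The hypersurface $Y_{A'}$ is smooth over $A'$ with special fiber $Y_u\otimes k'$. The $f_{sj}$ and $g_{tj}$ are units at the generic point of this fiber. Let $\partial'$ be the tame symbol there, and set
$$\sigma:K^M_i(F(Y))\to K^M_i(k'(Y_u)),\qquad\sigma(\beta)=\partial'(\{-\pi\}\beta).$$
Then $\sigma$ maps $K^M_i(F)$ into $K^M_i(k')$. Let $e>0$ be the valuation of $\pi$ in $A'$. Since $\{-\pi,\pi\}=0$, identities \eqref{e1} and \eqref{e2} give $\sigma(\eta_\gen)=\pm eM\theta$.

Let $\rho$ be the homomorphism of Lemma~\ref{rho} for the field $k'$. The composition $\rho\sigma$ takes values in $\bb Z$ and kills $K^M_i(F)$. By Theorem~\ref{divisible}, there is an $N\geq1$ such that the integer
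$$\rho\sigma(N\eta_\gen)=\pm NeM\rho(\theta)$$
is divisible by infinitely many positive integers. This is impossible, as $\rho(\theta)\neq0$.
\end{proof}

\begin{theorem}\label{main}
Assume in addition that $A$ is complete, and let $d>i$. There exist a smooth projective $A$-scheme $X$ of relative dimension $d$ with rational fibers and a class $\zeta\in\CH^d(X_k,i)$ of which no nonzero multiple lies in the image of
$$\spe:\CH^d(X_K,i)\to\CH^d(X_k,i).$$
The same holds after base change to any discrete valuation ring dominating $A$.
\end{theorem}

\begin{proof}
Every residue class in $A$ is uncountable, so a lift $Y$ as in Proposition~\ref{nolift} exists.

Let first $d=i+1$. View $\bb P^i_A$ as a hyperplane $L\subset\bb P^d_A$, and let $X$ be the blow-up of $\bb P^d_A$ along $Y\subset L$. It is smooth and projective over $A$, with rational fibers. Let $\iota:E\to X$ be the exceptional divisor and $q:E\to Y$ the projection. Let $\lambda:L\to X$ be the embedding of the strict transform of $L$.

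Let $F$ be $K$ or $k$. The push-forward $\CH^i(L_F,i)\to\CH^d(\bb P^d_F,i)$ is an isomorphism, by the projective bundle formula and the vanishing of $\CH^{i+1}(F,i)$. By the blow-up formula, $\iota_*q^*$ identifies $\CH^i(Y_F,i)$ with the kernel of the push-forward $\CH^d(X_F,i)\to\CH^d(\bb P^d_F,i)$. We obtain isomorphisms
$$(\lambda_*,\iota_*q^*):\CH^i(L_F,i)\oplus\CH^i(Y_F,i)\xrightarrow{\ \cong\ }\CH^d(X_F,i).$$
They are built from proper push-forwards and flat pullbacks, so they commute with $\spe$. By Proposition~\ref{nolift}, the class $\zeta=\iota_*q^*\xi$ has the required property.

For $d>i+1$, replace $X$ by $X\times\bb P^{d-i-1}_A$ and $\zeta$ by its push-forward along a section of the projection to $X$. Push-forward along that projection recovers $\zeta$ and commutes with $\spe$.

Finally, Proposition~\ref{nolift} does not require completeness. Its hypotheses are preserved by base change to a discrete valuation ring dominating $A$, which proves the last assertion.
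\end{proof}

Smooth projective rational varieties are separably rationally connected, and $res^{d,i}$ factors through $\spe$. This proves Theorem~\ref{A}.

\section{Residue fields algebraic over a finite field}\label{s6}
\begin{proposition}\label{finite}
Let $k$ be algebraic over a finite field, and let $V$ be a smooth projective separably rationally connected $k$-variety of dimension $d$. Then $\CH^d(V,2)$ is torsion.
\end{proposition}

\begin{proof}
We work with rational coefficients. By a norm argument we may assume that $k$ is algebraically closed. The decomposition of the diagonal \cite{BS} gives $\Delta=[V\times x]+\Gamma$, where $x\in V(k)$ and $\Gamma$ is supported on $D\times V$ for a divisor $D$.

The action of $[V\times x]$ on $\CH^d(V,2)$ factors through $\CH^0(k,2)=0$. By de Jong's theorem \cite{dJ}, the action of $\Gamma$ factors through $\CH^d(D',2)$, with $D'$ smooth and projective of pure dimension $d-1$.

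In the localisation spectral sequence for $\CH^d(D',2)$, a point $y$ of dimension $r$ contributes $\CH^{r+1}(k(y),2)$. This group is zero for $r=0$ and for $r\geq2$. For $r=1$ it is $K_2$ of a union of global function fields, which is torsion \cite{BT}. Thus $\Delta$ acts as zero.
\end{proof}

\begin{corollary}\label{dichotomy}
Let $A$ be a complete discrete valuation ring. The cokernel of $res^{d,2}$ is torsion for all smooth projective $X/A$ with separably rationally connected special fiber if and only if $k$ is algebraic over a finite field.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{finite} with Theorem~\ref{main} for $(d,i)=(3,2)$.
\end{proof}

For finite $k$, Parshin's conjecture predicts that $\CH^d(X_k,i)$ is torsion for all $i>0$. So no counterexample of infinite order is expected in that case. We do not decide whether $res^{d,i}$ is then surjective.

\appendix
\section{The symmetriser lemma}
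We include a proof of the case of \cite{DG} needed above, valid in any characteristic. Let $i\geq2$, let $m\geq i+2$ be invertible in a field $F$, and let $G\in S=F[x_0,\dots,x_i]$ define a smooth hypersurface of degree $m$. Let $J$ be the ideal of partial derivatives of $G$, and put $c=m-i-1$.

\begin{lemma}\label{sym}
Let $W$ be an $F$-vector space. Let $g:W\to S_m$ be a surjective linear map, and let $\phi:W\to S_c$ be a linear map with
$$g(D)\phi(D')-g(D')\phi(D)\in J\qquad\text{for all }D,D'\in W.$$
Then $\phi=0$.
\end{lemma}

\begin{proof}
The ring $S/J$ is an Artinian complete intersection with socle in degree $s=(i+1)(m-2)$. Let $\tau:S_s\to F$ be a nonzero linear form vanishing on $J_s$, and put $e=s-c$. Then $e-m=(i-1)m-(i+1)\geq1$. By Macaulay duality, a form $P\in S_c$ with $\tau(PS_e)=0$ lies in $J_c$. Moreover $J_c=0$, because $c<m-1$.

If $g(D)=0$, then $S_m\phi(D)\subset J$ and hence $\phi(D)=0$. So we may assume that $W=S_m$ and that $g$ is the identity. For $P\in S_m$ and $Q\in S_e$ put $\Lambda(P,Q)=\tau(\phi(P)Q)$. The hypothesis gives
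$$\Lambda(P,P'Q')=\Lambda(P',PQ')\qquad(P,P'\in S_m,\ Q'\in S_{e-m}).$$

Let $P_0$ and $Q_0$ be monomials of degrees $m-1$ and $e-1$. Since $e-1\geq m$, we can write $Q_0=P'Q_1$ with $\deg P'=m$. For any two variables $x_a$ and $x_b$ we then have
$$\Lambda(x_aP_0,x_bQ_0)=\Lambda(P',x_ax_bP_0Q_1)=\Lambda(x_bP_0,x_aQ_0).$$
Any two factorisations of a monomial into factors of degrees $m$ and $e$ are connected by such exchanges. Hence $\Lambda(P,Q)=\mu(PQ)$ for a linear form $\mu$ on $S_{m+e}$.

The form $\mu$ vanishes on $S_mJ_e=J_{m+e}$. This is all of $S_{m+e}$, since $m+e>s$. Therefore $\Lambda=0$, and so $\phi=0$.
\end{proof}

\end{document}
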